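\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\G{\Gamma}
\def\VH{\mathcal{VH}}
\def\wh{\widehat}

\begin{document}

\title[On recognizing virtually clean hyperplanes]{On the recognition problem for virtually clean hyperplanes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20F67, 57M07}

\begin{abstract}
Bridson and Wilton proved that no algorithm decides whether a given hyperplane in a compact, non-positively curved square complex has a clean lift to a finite-sheeted cover. We give a short proof in which every complex and every finite quotient is explicit. Beyond elementary topology, it uses only the fact that register machines compute all partial recursive functions.
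\end{abstract}

\maketitle

\section{Introduction}

A non-positively curved cube complex is \emph{special}, in the sense of Haglund and Wise \cite{HW}, if its hyperplanes avoid four pathologies: self-crossing, one-sidedness, self-osculation and inter-osculation. In a compact complex these can be detected by inspection. It is much harder to tell whether they disappear in some finite-sheeted cover. Motivated by Agol's question of whether virtual specialness is decidable, Bridson and Wilton \cite{BW} showed that the problem is unsolvable for an individual hyperplane.

\begin{theorem}[Bridson--Wilton]\label{thm:intro}
No algorithm decides, for a compact, non-positively curved cube complex $X$ and a hyperplane $Y\subseteq X$, whether $X$ has a finite-sheeted cover in which every lift of $Y$ avoids the four pathologies.
\end{theorem}

The purpose of this note is to prove this theorem, and its precise two-dimensional form (Theorem \ref{thm:main}), from first principles.

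The argument in \cite{BW} has two substantial inputs. One is the undecidability of the triviality problem for profinite completions \cite{BW2}. That result rests in turn on Slobodskoi's work on the universal theory of finite groups \cite{Slo}, on a strengthened omnipotence theorem, and on the residual finiteness of malnormal amalgams of virtually free groups. The other input is Wise's square complex with no proper connected finite-sheeted covers \cite{Wise}. We use none of these results.

Instead, we encode a register machine as a piecewise affine map $f:\Z\to\Z$, and read off a group presentation from the lines that make up the graph of $f$. The finite quotients that we need are groups of signed permutations, obtained by reducing those lines modulo an integer. In place of Wise's complex, it is enough to have one immersed loop that dies in every finite quotient, and a power series calculation finds such a loop in a complex with twelve squares. Finally, we attach an annulus whose core is virtually clean exactly when a prescribed loop has even order in some finite quotient.

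Several ideas are borrowed. The arithmetic encoding of machines is Conway's \cite{Con}. Recursively inseparable sets are used in the same way by Slobodskoi (see \cite[\S2]{BW2}), and an auxiliary counter appears in Sapir's treatment of Gurevich's theorem on finite semigroups \cite[\S5]{Sap}. Representing configurations by conjugates indexed by $\Z^2$, and testing them against a commuting letter, follows Aanderaa and Cohen's version \cite{AC} of Boone's construction. Lemma \ref{lem:J} is Wise's anti-torus argument \cite{Wise} (see also \cite{BK}), applied to a linear automaton of the kind studied in \cite{BDR,SS}. Imposing relations by means of annuli is taken from \cite{BW2,BW}. What appear to be new are the presentation and finite quotients in Proposition \ref{prop:group}, and the choice of hyperplane in Section \ref{sec:proof}.

\section{$\VH$-complexes}

A \emph{$\VH$-complex} is a square complex in which each edge is declared vertical or horizontal, so that the two types alternate around every square. Its vertex links are bipartite, so it is non-positively curved if and only if no link has a double edge.

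We shall build complexes using a single operation. Given two immersed vertical edge-loops of the same length $d$ in a possibly disconnected $\VH$-complex, we \emph{join} them by gluing in an annulus, made of a ring of $d$ squares, with one boundary circle attached along each loop. The $d$ new edges are horizontal. Joining preserves non-positive curvature. Indeed, each end of a new edge gives a new vertex of valence two in a link, and its two neighbours are distinct because the loops are immersed.

\begin{definition}
Let $Y$ be an embedded, two-sided hyperplane in a $\VH$-complex $X$. Sliding $Y$ to either side of the cells that it crosses defines two \emph{pushing maps} $\partial_0,\partial_1:Y\to X$. If both are injective then $Y$ is \emph{clean}. A \emph{lift} of a hyperplane to a covering space is a component of its preimage, and a hyperplane is \emph{virtually clean} if it has a clean lift to some finite-sheeted cover.
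\end{definition}

We can now state the main theorem of \cite{BW}.

\begin{theorem}[Bridson--Wilton]\label{thm:main}
One can construct a recursive sequence of compact, non-positively curved $\VH$-complexes $X_n$, with hyperplanes $Y_n\subseteq X_n$, for which the set
\[
E=\{n\in\N\mid Y_n\text{ is virtually clean}\}
\]
is recursively enumerable but not recursive.
\end{theorem}

\section{Undecidability and finite quotients}

Let $\varphi_0,\varphi_1,\ldots$ be a standard enumeration of the partial recursive functions, and put
\[
S_0=\{n\mid\varphi_n(n)=0\},\qquad S_1=\{n\mid\varphi_n(n)=1\}.
\]
No recursive set contains $S_1$ and misses $S_0$: if $\varphi_n$ were the characteristic function of the complement of such a set, then $n$ would belong to the set if and only if it did not.

A \emph{register machine} has finitely many states and finitely many registers, each holding a natural number. Every non-halting state carries one instruction, of one of the following types.
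\begin{itemize}
\item[(I)] Add $1$ to register $r$ and go to state $q'$.
\item[(II)] If register $r$ is non-zero, subtract $1$ from it and go to state $q'$; otherwise go to state $q''$.
\end{itemize}
Every partial recursive function is computed by such a machine \cite[Chapter 11]{Min}. By computing $\varphi_n(n)$ and testing whether the result is zero, we obtain a machine with states $0,\ldots,Q-1$, halting states $0,1$ and initial state $2$, which halts in state $0$ on inputs from $S_0$ and in state $1$ on inputs from $S_1$.

We first turn this machine into a map of the integers. A subset of $\Z$ is \emph{periodic} if it is a union of residue classes modulo some $N\geq1$.

\begin{lemma}\label{lem:f}
There are an integer $M\geq 1$, a map $f:\Z\to\Z$ that is affine on each residue class modulo $M$, and a recursive sequence of positive integers $m_n$ such that:
\begin{enumerate}
\item if $n\in S_0$ then some iterate of $f$ sends $m_n$ to $0$;
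\item if $n\in S_1$ then there is a periodic set $D\subseteq \Z$ with $f^{-1}(D)=D$, $m_n\in D$ and $0\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Name the registers by distinct odd primes, calling the input register $3$. Add a further register named $2$, the \emph{clock}, which increases by $1$ at every step. A \emph{configuration} consists of a state and the contents of all the registers, including the clock.

Write each integer as $q+Qv$ with $0\leq q<Q$. If $v\neq0$, we call this integer a \emph{code} for the configuration with state $q$ in which each register $r$ holds the exponent of the prime $r$ in $v$. Thus $m_n=2+3^nQ$ codes the initial configuration on input $n$. Define
\[
f(q+Qv)=
\begin{cases}
0 & \text{if } q=0,\\
q+Qv & \text{if } q=1,\\
q'+2Qrv & \text{if $q$ has type (I)},\\
q'+2Qv/r & \text{if $q$ has type (II) and } r\mid v,\\
q''+2Qv & \text{if $q$ has type (II) and } r\nmid v,
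\end{cases}
\]
where $r,q',q''$ are taken from the instruction at $q$. This map is affine on each residue class modulo $M=QP$, where $P$ is the product of the names of the registers. It sends every code for a non-halting configuration to a code for the next configuration, and (1) follows.

Suppose that $n\in S_1$, and let $\omega$ be the configuration in which the run on input $n$ halts. Let $D$ be the set of all codes for all configurations whose runs end at $\omega$. Then $m_n\in D$, and $0\notin D$ since $0$ is not a code.

We check that $i\in D$ if and only if $f(i)\in D$. If $i$ is not a code, or has state $0$, then neither $i$ nor $f(i)$ lies in $D$. If $i$ has state $1$ then $f(i)=i$. In all other cases $i$ and $f(i)$ code consecutive configurations, and the run from one ends at $\omega$ if and only if the run from the other does.

The length of a run ending at $\omega$ is at most the reading of the clock in $\omega$, and each step changes each register by at most $1$. So there is a number $K$ such that, in every configuration coded by an element of $D$, all registers hold less than $K$. Membership of $D$ therefore depends only on the residue modulo $QP^K$.
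\end{proof}

Next we turn $f$ into a group. We write $g^u=u^{-1}gu$ and $[g,u]=g^{-1}g^u$, and permutations act on the right.

\begin{proposition}\label{prop:group}
There are a finitely presented group $\G$ and a recursive sequence of non-empty, cyclically reduced words $w_n$ in its generators such that:
\begin{enumerate}
\item if $n\in S_0$ then $w_n=1$ in $\G$;
\item if $n\in S_1$ then $w_n$ has order $2$ in some finite quotient of $\G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph of $f$ is the union of $M$ \emph{lines}, meaning subsets of $\Z^2$ of the form
\[
\ell=(\alpha_\ell,\beta_\ell)+\Z\,(\mu_\ell,\nu_\ell).
\]
Let $\Lambda$ consist of these lines together with the diagonal $\Z(1,1)$. The generators of $\G$ are $x,y,h,s,t,k$ and a letter $\theta_\ell$ for each $\ell\in\Lambda$. Writing $s_{i,j}=s^{x^iy^j}$ and $t_{i,j}=t^{x^iy^j}$, we impose the following relations, for all $\ell\in\Lambda$:
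\begin{gather}
[x,y]=[h,x]=[h,y]=1,\qquad s^h=s^y,\qquad t^h=t^x;\tag{R1}\label{R1}\\
[\theta_\ell,x^{\mu_\ell}y^{\nu_\ell}]=1,\qquad (s_{\alpha_\ell,\beta_\ell})^{\theta_\ell}=t_{\alpha_\ell,\beta_\ell};\tag{R2}\label{R2}\\
[k,h]=[k,\theta_\ell]=[k,s]=1.\tag{R3}\label{R3}
\end{gather}
With $m=m_n$, put
\[
w_n=[k,s_{m,0}]=k^{-1}x^{-m}s^{-1}x^{m}kx^{-m}sx^{m}.
\]

To prove (1), write $g\sim g'$ if $g$ and $g'$ are conjugate by an element of the centralizer of $k$. By \eqref{R1}, we have $(s_{i,j})^h=s_{i,j+1}$ and $(t_{i,j})^h=t_{i+1,j}$ for all $i,j\in\Z$. Conjugating the second relation in \eqref{R2} by powers of $x^{\mu_\ell}y^{\nu_\ell}$ gives $(s_{i,j})^{\theta_\ell}=t_{i,j}$ for all $(i,j)\in\ell$. Since $h$ and the $\theta_\ell$ centralize $k$, it follows that, when $j=f(i)$,
\[
s_{i,0}\sim s_{i,j}\sim t_{i,j}\sim t_{j,j}\sim s_{j,j}\sim s_{j,0}.
\]
If $n\in S_0$ then Lemma \ref{lem:f}(1) now gives $s_{m,0}\sim s$. As $s$ commutes with $k$, so does $s_{m,0}$.

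To prove (2), take $D$ from Lemma \ref{lem:f}(2) and regard it as a subset of $\Z/N$, where $N$ is a period. Consider the finite set
\[
\Omega=\{\infty\}\sqcup\{p_{i,j},\,p'_{i,j}\mid i,j\in\Z/N\}.
\]
We send the generators other than $k$ to the following permutations of $\Omega$, each of which fixes the points not mentioned.
\begin{itemize}
\item $x$ adds $1$ to the first index, and $y$ adds $1$ to the second index, of every $p_{i,j}$ and $p'_{i,j}$.
\item $h$ acts as $y$ on the points $p_{i,j}$ and as $x$ on the points $p'_{i,j}$.
\item $s$ and $t$ are the transpositions $(\infty\ p_{0,0})$ and $(\infty\ p'_{0,0})$.
\item $\theta_\ell$ swaps $p_{i,j}$ with $p'_{i,j}$ for each $(i,j)$ in the image of $\ell$ modulo $N$.
\end{itemize}
Then $s_{i,j}=(\infty\ p_{i,j})$ and $t_{i,j}=(\infty\ p'_{i,j})$. The relations \eqref{R1} are immediate. So are the relations \eqref{R2}, because $\ell$ contains $(\alpha_\ell,\beta_\ell)$ and is invariant under translation by $(\mu_\ell,\nu_\ell)$.

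Now view these permutations as matrices. Send $k$ to the diagonal matrix with entry $-1$ at the points of
\[
\Delta=\{p_{i,j}\mid i\in D\}\cup\{p'_{i,j}\mid j\in D\}
\]
and $+1$ at all other points. A permutation commutes with $k$ if and only if it preserves $\Delta$. Plainly $h$ preserves $\Delta$. So does $s$, because $0\notin D$. So does $\theta_\ell$, because each $(i,j)\in\ell$ has $j=i$ or $j=f(i)$, whence $i\in D\Leftrightarrow j\in D$. Thus \eqref{R3} holds, and we have a homomorphism from $\G$ to a finite group of signed permutation matrices.

Finally, $s_{m,0}$ swaps $\infty\notin\Delta$ with $p_{m,0}\in\Delta$. The image of $w_n$ is therefore a non-identity diagonal matrix with entries $\pm1$, which has order $2$.
\end{proof}

In particular, no algorithm decides which words survive in a finite quotient of $\G$. This recovers Slobodskoi's theorem in the form stated in \cite[Theorem 2.1]{BW2}.

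The last ingredient will let us impose the relations of $\G$ on finite covers while retaining non-positive curvature.

\begin{lemma}\label{lem:J}
There is a compact, non-positively curved $\VH$-complex $J$ with an immersed vertical loop $c$ of length $6$ that dies in every finite quotient of $\pi_1J$.
\end{lemma}

\begin{proof}
The complex $J$ has one vertex, horizontal edges $a_i$ and vertical edges $b_j$ and $e$, where $i,j\in\F_3$. Its twelve squares are given by the relations
\[
a_i\,b_{j-i}=b_j\,a_{i+j},\qquad a_i\,e=e\,a_i,
\]
each read as $\text{bottom}\cdot\text{right}=\text{left}\cdot\text{top}$. Either of $i$ and $i+j$, together with either of $j$ and $j-i$, determines $(i,j)\in\F_3^2$. Hence a square is determined by the two edges at any specified corner, and the link has no double edges. Put
\[
c=[e,b_0^{-1}b_1]=e^{-1}b_1^{-1}b_0\,e\,b_0^{-1}b_1.
\]

Record an infinite vertical word $b_{j_0}b_{j_1}\cdots$ as the series $\sum j_pT^p\in\F_3[[T]]$. Any such word is the left side of a column of squares with bottom edge $a_0$. The square at height $p$ has bottom index $j_0+\dots+j_{p-1}$, and so has right index $j_p-j_0-\dots-j_{p-1}$. Crossing the column from left to right therefore multiplies the series by
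\[
g=1-T-T^2-\cdots=\frac{1+T}{1-T}.
\]

Fix a finite quotient of $\pi_1J$, and let $N$ be the order of $a_0$ in it. The polynomials $(1+T)^N$ and $(1-T)^N$ take different values at $T=1$, so $g^N\neq1$. Thus $g^N=1+\epsilon T^d+\cdots$ for some $d\geq1$ and $\epsilon=\pm1$. Place $N$ columns side by side, starting with the constant series $\epsilon$ on the left. The series on the right is $\epsilon g^N=\epsilon+T^d+\cdots$, so the lowest $d+1$ rows give a relation
\[
a_0^N\cdot b_\epsilon b_0^{d-1}b_1=b_\epsilon b_0^{d}\cdot u,
\]
where $u$ is a word in the $a_i$. In our finite quotient this reduces to $b_0^{-1}b_1=u$. Since $e$ commutes with $u$, the image of $c$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R$ be a rose with one petal for each generator of $\G$, and divide each petal into six vertical edges. We may take the relators of $\G$ to be non-empty and cyclically reduced, so that each relator $\rho$ is an immersed loop of length $6|\rho|$ in $R$. For each $\rho$, take a copy $J_\rho$ of $J$ and join $\rho$ to the loop $c^{|\rho|}$ in $J_\rho$. Call the resulting complex $L$. It does not depend on $n$.

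To obtain $X_n$, add to $L$ two disjoint vertical circles $C$ and $C'$, of lengths $6|w_n|$ and $12|w_n|$. Join $C$ to the loop $w_n$ in $R$. Then join $C'$ to the loop that runs twice around $C$, and let $Y_n$ be the core circle of this last annulus. The complex $X_n$ is a compact, connected, non-positively curved $\VH$-complex, $Y_n$ is an embedded, two-sided hyperplane, and the sequence $(X_n,Y_n)$ is recursive.

\begin{lemma}\label{lem:covers}
The hyperplanes $Y_n$ have the following properties.
\begin{enumerate}
\item If $n\in S_0$ then no lift of $Y_n$ to a finite-sheeted cover of $X_n$ is clean.
\item If $n\in S_1$ then $X_n$ has a finite-sheeted cover in which every lift of $Y_n$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
The pushing maps of $Y_n$ are a homeomorphism onto $C'$ and a double covering of $C$. Let $\wh Y$ be a lift of $Y_n$ to a finite-sheeted cover. Its pushing map over $C'$ is injective. The other one covers a component $\wh C$ of the preimage of $C$. If $\wh C\to C$ has degree $d$, then $\wh Y$ closes up after $\operatorname{lcm}(2,d)$ circuits of $C$, so $\wh Y\to\wh C$ has degree $\operatorname{lcm}(2,d)/d$. Therefore
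\begin{equation}\tag{$*$}\label{even}
\wh Y\text{ is clean if and only if $d$ is even.}
\end{equation}
Note also that $C$ is freely homotopic to $w_n$.

Suppose that $n\in S_0$. By Lemma \ref{lem:J}, a homomorphism from $\pi_1X_n$ to a finite group kills the loop $c$ in each $J_\rho$. It therefore kills each $\rho$, and its restriction to $\pi_1R$ factors through $\G$. By Proposition \ref{prop:group}(1) it kills $w_n$, and hence $C$. Applying this to the monodromy of a finite-sheeted cover, we see that $d$ is always $1$. Now \eqref{even} gives (1).

Suppose that $n\in S_1$. The last two annuli are mapping cylinders, so $X_n$ retracts onto $L$. Collapsing each $J_\rho$ to a separate point turns $L$ into the presentation complex of $\G$. We thus have a homomorphism $\pi_1X_n\to\G$ that restricts to the natural map on $\pi_1R$. Compose it with the finite quotient from Proposition \ref{prop:group}(2), and take the regular cover corresponding to the kernel. In this cover $d$ is always $2$, and \eqref{even} gives (2).
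\end{proof}

The set $E$ of Theorem \ref{thm:main} is recursively enumerable, because one can list the finite-sheeted covers of $X_n$ and inspect the lifts of $Y_n$ in each. By Lemma \ref{lem:covers}, it contains $S_1$ and misses $S_0$, so it is not recursive. This proves Theorem \ref{thm:main}.

To deduce Theorem \ref{thm:intro}, we check that a lift $\wh Y$ of $Y_n$ avoids all four pathologies if and only if it is clean. It is always embedded and two-sided. Its pushing maps are coverings of disjoint circles, so it self-osculates exactly when it is not clean. Finally, any hyperplane that crosses $\wh Y$ is dual only to vertical edges. At either endpoint of an edge dual to $\wh Y$ there are just two vertical edges, and each of them forms the corner of a square with that edge. So no hyperplane both crosses and osculates with $\wh Y$, and Theorem \ref{thm:intro} follows.

\end{document}
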